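# Disjointly homogeneous rearrangement invariant spaces: prescribed fundamental functions, uniqueness, and failure of complementation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Astashkin proved that every nontrivial fundamental function belongs to some $p$-disjointly homogeneous rearrangement invariant space on $[0,1]$. We show that the fundamental function, the Boyd indices and the structure of disjoint sequences can be prescribed simultaneously. In particular, for each nontrivial fundamental function and each $p$ there is a continuum of pairwise non-isomorphic $p$-disjointly homogeneous spaces. We remove the index restrictions from Astashkin's uniqueness theorem and answer his question on real interpolation spaces. We also construct reflexive $p$-disjointly homogeneous spaces, with any nontrivial fundamental function, that are not disjointly complemented. This answers a question of Flores, Hernández, Spinu, Tradacete and Troitsky.

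## 1. Introduction

A Banach lattice is *disjointly homogeneous* (DH) if any two normalized disjoint sequences have equivalent subsequences. It is *$p$-DH* if every normalized disjoint sequence has a subsequence equivalent to the basis of $\ell_p$ (of $c_0$ if $p=\infty$). It is *disjointly complemented* (DC) if every disjoint sequence has a subsequence with complemented closed span. A *sequence lattice* is a real Banach space with a normalized 1-unconditional basis $(e_k)$, ordered coordinatewise.

Rearrangement invariant (r.i.) spaces are on $[0,1]$. They are separable or have the Fatou property, except that Theorem 2 allows arbitrary interpolation spaces. Put $K(t,f)=\int_0^t f^*$.

Call $\varphi$ *admissible* if $\varphi$ and $\psi(t)=t/\varphi(t)$ are positive and nondecreasing on $(0,1]$ and tend to $0$ at $0$. These are exactly the fundamental functions of r.i. spaces other than $L_1$ and $L_\infty$. The Marcinkiewicz space $M$ and, for concave $\varphi$, the Lorentz space $\Lambda$ have the norms
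$$\|f\|_M=\sup_{0<t\le1}\frac{K(t,f)}{\psi(t)},\qquad \|f\|_\Lambda=\int_0^1f^*\,d\varphi .$$

### Previous results

- For concave admissible $\varphi$ and $1<p<\infty$, Astashkin [A1] proved that the complex interpolation space $[M,\Lambda]_{1/p}$ is $p$-DH. He gave a second $p$-DH space with fundamental function $\varphi$ when the upper dilation index of $\varphi$ is less than $1$.
- If both dilation indices lie in $(0,1)$, the couple $(M,\Lambda)$ has only one $p$-DH interpolation space [A1, Theorem 2]. Section 5 of [A1] leaves open whether $(M,\Lambda)_{1/p,p}$ is $p$-DH for every concave admissible $\varphi$.
- In [A2], Astashkin transferred the disjoint structure of an arbitrary sequence lattice to an r.i. space. The fundamental function is an outcome of that construction and is not prescribed.
- Whether every reflexive DH lattice is DC was asked in [FHSTT]; see also [FHT, §4]. It is known that separable non-reflexive DH lattices are DC, as are $p$-convex $p$-DH lattices and reflexive DH r.i. spaces with DH dual. To my knowledge the general question has remained open.

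### New results

For $0<a\le b\le1$, let $\mathcal C(a,b)$ be the set of functions $f$ such that $f^*$ is constant on $(0,a)$ and vanishes on $(b,1)$.

**Theorem 1.** *Let $Y\ne L_1,L_\infty$ be an r.i. space and $E$ a sequence lattice. Let $\varepsilon>0$, and let $\omega:(0,1]\to(0,1]$ be nondecreasing with $\omega(t)\le t$. There is a separable r.i. space $X$ with the following properties.*

*(a) $\|f\|_X=\|f\|_Y$ for all $f\in\mathcal C(\omega(t),t)$ and all $0<t\le1$. In particular, $X$ and $Y$ have the same fundamental function.*

*(b) $X$ and $Y$ have the same Boyd indices.*

*(c) Some sequence of normalized indicators of disjoint sets is $(1+\varepsilon)$-equivalent to $(e_k)$.*

*(d) For every $\delta>0$, every normalized disjoint sequence in $X$ has a subsequence $(1+\delta)$-equivalent to a normalized block sequence of $(e_k)$.*

*(e) $X$ is DH, $p$-DH, DC or reflexive if and only if $E$ has the same property.*

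**Theorem 2.** *Let $\varphi$ be any concave admissible function. For each $1\le p<\infty$, the couple $(M,\Lambda)$ has exactly one $p$-DH interpolation space, up to equivalence of norms. For $1<p<\infty$ this space is*
$$(M,\Lambda)_{1/p,p}=[M,\Lambda]_{1/p}.$$
*For $0<\theta<1$ and $1\le r\le\infty$, the space $(M,\Lambda)_{\theta,r}$ is DH if and only if $r=1/\theta$.*

**Theorem 3.** *For every $1<p<\infty$ there is a reflexive $p$-DH sequence lattice that is not DC.*

These results give the following strengthening of the main theorem of [A1].

**Corollary 4.** *Let $\varphi$ be admissible. The separable r.i. spaces with fundamental function exactly $\varphi$ include:*

*(i) for each $1\le p\le\infty$, a continuum of pairwise non-isomorphic $p$-DH spaces, in each of which the subsequences can be chosen $(1+\delta)$-equivalent to the basis of $\ell_p$ (or $c_0$) for every $\delta>0$;*

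*(ii) a reflexive DH space that is not $p$-DH for any $p$;*

*(iii) for each $1<p<\infty$, a reflexive $p$-DH space that is not DC.*

We use standard facts from [BL, KPS, LT]. In particular, for an r.i. space $Y$,
$$K(\cdot,f)\le K(\cdot,g)\ \Longrightarrow\ \|f\|_Y\le\|g\|_Y. \tag{1}$$
If $Y$ has fundamental function $\varphi$ and the support of $f$ has measure at most $b$, it follows that
$$\|f\|_1\le\psi(b)\|f\|_Y. \tag{2}$$
We also use Lozanovskii's criterion: a Banach lattice is reflexive if and only if no disjoint sequence is equivalent to the basis of $\ell_1$ or $c_0$. A theorem of Kalton, stated in Section 6, is needed only for the non-isomorphism assertion in Corollary 4(i).

## 2. A gliding hump lemma

The following argument is known. It goes back to Levy and Mastyło; see [A1, §5] and [A2].

**Lemma 5.** *Let $X$ be an r.i. space with admissible fundamental function and $E$ a sequence lattice. Let $S:X\to E$ satisfy $\|Sf\|_E\asymp\|f\|_X$. Suppose that each coordinate $f\mapsto(Sf)_k$ is a lattice seminorm bounded by a multiple of $\|f\|_1$.*

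*Given $\delta>0$, every normalized disjoint sequence in $X$ has a subsequence $(f_n)$ for which there is a block sequence $(u_n)$ in $E$ with*
$$\Big\|\sum\lambda_nu_n\Big\|_E\le\Big\|S\Big(\sum\lambda_nf_n\Big)\Big\|_E\le(1+\delta)\Big\|\sum\lambda_nu_n\Big\|_E$$
*for all finitely supported $\lambda$. Moreover, some bounded linear operator $L:X\to E$ satisfies $Lf_n=u_n$.*

*Proof.* By (2), the given sequence tends to $0$ in $L_1$, so its images under $S$ tend to $0$ coordinatewise. Choose a subsequence $(f_n)$ and successive finite intervals $B_n\subset\mathbb N$ such that $u_n=\chi_{B_n}Sf_n$ satisfies
$$\sum_n\|Sf_n-u_n\|/\|u_n\|\le\delta.$$
Disjointness, monotonicity and subadditivity give
$$\sum|\lambda_n|u_n\le S\Big(\sum\lambda_nf_n\Big)\le\sum|\lambda_n|Sf_n .$$
Since $|\lambda_n|\|u_n\|\le\|\sum_i\lambda_iu_i\|$, the inequalities follow.

For $k\in B_n$, Hahn–Banach gives a linear functional $\xi_k$ with $|\xi_k(f)|\le(Sf)_k$ and $\xi_k(f_n)=(Sf_n)_k$. Put $(Lf)_k=\xi_k(f\chi_{\operatorname{supp}f_n})$ for $k\in B_n$, and $(Lf)_k=0$ for $k\notin\bigcup B_n$. Then $|Lf|\le Sf$ and $Lf_n=u_n$. ∎

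## 3. Proof of Theorem 1

We measure $f^*$ in the norm of $Y$ on overlapping windows. These measurements are then placed along a slowly moving path in the unit sphere of $E$. Let $\varphi$ be the fundamental function of $Y$.

### Windows

For $f\in L_1$ and $0<a\le b\le1$, put
$$R_{a,b}f=\frac{K(a,f)}a\,\chi_{(0,a)}+f^*\chi_{[a,b)} .$$
This function is nonincreasing. Its primitive equals $tK(a,f)/a$ on $[0,a]$, $K(t,f)$ on $[a,b]$, and $K(b,f)$ on $[b,1]$. Thus the primitive is subadditive in $f$, and it has the following property.

**(P)** It is the least nonnegative nondecreasing concave function that majorizes $K(\cdot,f)$ on $[a,b]$.

By (1), $f\mapsto\|R_{a,b}f\|_Y$ is a rearrangement invariant lattice norm, and
$$\|R_{a,b}f\|_Y\le\min\{\|f\|_Y,\ \|f\|_1/\psi(a),\ \varphi(b)\|f\|_\infty\}. \tag{3}$$
If $f\in\mathcal C(a,b)$, then $R_{a,b}f=f^*$ and $\|f\|_\infty\le\|f\|_Y/\varphi(a)$.

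For $n\in\mathbb Z$, let $D_nf(t)=f(2^{-n}t)$, where $f$ is extended by zero. Choose nonzero, nonnegative, nonincreasing simple functions $g_n$ with
$$\|D_ng_n\|_Y\ge\tfrac12\|D_n\|_{Y\to Y}\|g_n\|_Y.$$
Choose $1=t_0>t_1>\cdots$ decreasing so fast that
$$t_{j+1}\le\omega(t_j),\qquad \frac{\varphi(t_{j+1})}{\varphi(t_j)}\le2^{-j-4},\qquad \frac{\psi(t_{j+1})}{\psi(t_j)}\le2^{-j-4},$$
and that $g_n,D_ng_n\in\mathcal C(t_{|n|},1)$ for $n\ne0$. In particular, $t_{j+1}\le t_j/4$.

For $j\ge0$ write
$$R_j=R_{t_{j+2},t_j},\qquad N_j(f)=\|R_jf\|_Y,\qquad \mathcal C_j=\mathcal C(t_{j+2},t_j).$$
If $f\in\mathcal C_j$ and $\|f\|_Y=1$, then
$$\sup_iN_i(f)=N_j(f)=1,\qquad \sum_{|i-j|\ge3}N_i(f)\le2^{-j-1}. \tag{4}$$
Indeed, (2) and (3) give $N_i(f)\le\psi(t_j)/\psi(t_{i+2})$ for $i\le j-3$, and $N_i(f)\le\varphi(t_i)/\varphi(t_{j+2})$ for $i\ge j+3$. These bounds sum to at most $2^{-j-2}+2^{-j-5}$.

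### The path and the norm

Choose integers $j_1<j_2<\cdots$, with $j_1$ large, and positive unit vectors $w_j\in E$, $j\ge0$, such that:

- $w_j=e_1$ for $j\le j_1$, and $w_j=e_k$ for $|j-j_k|\le4$;
- $w_j\in\operatorname{span}(e_k,e_{k+1})$ and $\|w_{j+1}-w_j\|\le2^{-k}$ for $j_k\le j<j_{k+1}$.

This is possible because the positive unit vectors of $\operatorname{span}(e_k,e_{k+1})$ form an arc. Put
$$c_i=\min_{|j-i|\le2}\frac{1-2^{-j-1}}{\|\sup_{|l-j|\le2}w_l\|_E},$$
where all indices are nonnegative. Then $0<c_i\le1$ and $c_i\to1$. For $f\in L_1$ define
$$Sf=\sup_j c_jN_j(f)\,w_j,\qquad \|f\|_X=\max\Big\{\|Sf\|_E,\ \sup_jN_j(f)\Big\}.$$
The first supremum is coordinatewise, and each coordinate involves only finitely many $j$. For a sequence outside $E$, the $E$-norm means the supremum of the norms of its finite truncations.

The functional $\|\cdot\|_X$ is a supremum of $L_1$-continuous rearrangement invariant lattice seminorms. It satisfies
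$$\varphi(1)\|f\|_1\le N_0(f)\le\|f\|_X\le\sum_jN_j(f)\le2\varphi(1)\|f\|_\infty .$$
Hence it defines an r.i. space with the Fatou property. Let $X$ be the closure of $L_\infty$ in that space.

For bounded $f$ we have $Sf\le\sum N_j(f)w_j\in E$. Since $|Sf-Sg|\le S(f-g)$, it follows that $S(X)\subset E$. Finally,
$$c_jN_j(f)\le\|Sf\|_E, \tag{5}$$
so $\|Sf\|_E\asymp\|f\|_X$.

### Proof of (a)

Let $f\in\mathcal C_j$ with $\|f\|_Y=1$. By (4) and the definition of $c_i$,
$$\|Sf\|_E\le(1-2^{-j-1})+2^{-j-1}=1.$$
Thus $\|f\|_X=1$. If $t_{j+1}\le t\le t_j$, then $\omega(t)\ge t_{j+2}$, so $\mathcal C(\omega(t),t)\subset\mathcal C_j$. This proves (a). Since $\varphi(0+)=0$, the space $X$ is separable.

### Proof of (b)

If $t\in[t_{j+2},t_j]$, then $\min(2^{-n}t,1)$ lies in a window $[t_{i+2},t_i]$ with $|i-j|\le|n|$. Hence the primitive of the nonincreasing function $D_n\sum_{|i-j|\le|n|}R_if$ majorizes $K(\cdot,D_nf)$ on $[t_{j+2},t_j]$. By (P) and (1),
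$$N_j(D_nf)\le\|D_n\|_{Y\to Y}\sum_{|i-j|\le|n|}N_i(f).$$

Put $\rho(a)=\|\sup_j|a_j|w_j\|_E$. This lattice norm dominates $\|a\|_\infty$, and $\|f\|_X\asymp\rho((N_j(f))_j)$. The vector $v=\sum_k2^{-k}(e_k+e_{k+1})$ has norm at most $2$, and $w_j\le w_i+|i-j|v$. So a shift by $s$ places has $\rho$-norm at most $1+2|s|$. Therefore
$$\|D_n\|_{X\to X}\le C(2|n|+1)^2\|D_n\|_{Y\to Y}.$$

Conversely, let $f\in\mathcal C(t_j,1)$ with $j\ge1$. By (P) and (3),
$$\|f\|_Y\le\sum_{i<j}N_i(f)\le j\|f\|_X,\qquad \|f\|_X\le\sum_iN_i(f)\le(j+2)\|f\|_Y .$$
Applying these inequalities to $D_ng_n$ and $g_n$ gives
$$\|D_n\|_{Y\to Y}\le2(|n|+2)^2\|D_n\|_{X\to X}.$$
The Boyd indices are the limits of $n^{-1}\log_2\|D_n\|$ as $n\to\pm\infty$, so they agree.

### Proof of (c)

Take disjoint sets $A_k$ of measure $t_{j_k}$, and put $x_k=\chi_{A_k}/\varphi(t_{j_k})\in\mathcal C_{j_k}$. By (4),
$$c_{j_k}e_k\le Sx_k\le e_k+v_k,\qquad v_k\ge0,\quad\|v_k\|\le2^{-j_k-1}.$$
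Here $c_{j_k}=1-2^{1-j_k}$. Each $j$ is within distance $2$ of at most one $j_k$, so (4) also gives $\sum_kN_j(x_k)\le1+2^{-j_1}$. Consequently,
$$(1-2^{1-j_1})\Big\|\sum\lambda_ke_k\Big\|_E\le\Big\|\sum\lambda_kx_k\Big\|_X\le(1+2^{-j_1})\Big\|\sum\lambda_ke_k\Big\|_E .$$
This proves (c) when $j_1$ is large enough.

### Proof of (d) and (e)

Fix $J$. If the support of $f$ has sufficiently small measure, then (2) and (3) give $N_j(f)\le\frac12\|f\|_X$ for all $j<J$. For such $f$, (5) yields
$$\big(\inf_{j\ge J}c_j\big)\|f\|_X\le\|Sf\|_E\le\|f\|_X .$$
This holds on the span of a sufficiently late tail of any disjoint sequence. Since $c_j\to1$, Lemma 5 gives (d).

The properties in (e) pass to closed sublattices, so by (c) they pass from $X$ to $E$. Conversely, (d) transfers DH and $p$-DH from $E$ to $X$. By Lozanovskii's criterion it also transfers reflexivity.

Finally, let $E$ be DC and use the notation of Lemma 5. Let $P$ be a projection onto $[u_n:n\in A]$ for some infinite $A$. Composing $PL$ with the isomorphism $u_n\mapsto f_n$ gives a projection onto $[f_n:n\in A]$. ∎

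## 4. Proof of Theorem 2

We replace the dyadic points used in [A1] by the discretization of Oskolkov and Janson (see [J, BK]). The resulting description of interpolation spaces is a reiteration statement of the kind studied there. For positive lower dilation index, compare Pustylnik [P].

For admissible $\varphi$, the functions $\varphi$ and $\psi$ are continuous. Put $\tau_0=1$ and choose $\tau_{k+1}$ so that
$$\max\Big\{\frac{\varphi(\tau_{k+1})}{\varphi(\tau_k)},\ \frac{\psi(\tau_{k+1})}{\psi(\tau_k)}\Big\}=\frac12 .$$
Then $\tau_{k+1}\le\tau_k/4$. Define $a(f)=(a_k(f))_{k\ge0}$ by $a_k(f)=K(\tau_k,f)/\psi(\tau_k)$.

Let $\tau_{k+1}<t\le\tau_k$. If $\psi(\tau_k)=2\psi(\tau_{k+1})$, then $K(t,f)/\psi(t)\le2a_k(f)$. Otherwise $\varphi(\tau_k)=2\varphi(\tau_{k+1})$, and $K(t,f)/\psi(t)\le2a_{k+1}(f)$ because $K(t,f)/t$ is nonincreasing. Thus
$$\|a(f)\|_\infty\le\|f\|_M\le2\|a(f)\|_\infty. \tag{6}$$
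For the same $t$,
$$\|a(\chi_{[0,t]})\|_1=\sum_{j\le k}\frac t{\psi(\tau_j)}+\sum_{j>k}\varphi(\tau_j)\le4\varphi(t). \tag{7}$$

Call $g$ a *$k$-atom* if it is supported in $(\tau_{k+1},\tau_k]$ and satisfies
$$\|g\|_1\le\psi(\tau_k),\qquad\|g\|_\infty\le1/\varphi(\tau_{k+1}).$$
Using the first bound for $j\le k$ and the second for $j>k$, we get
$$a_j(g)\le2^{1-|j-k|}. \tag{8}$$
The functions $h_k=\chi_{(\tau_k/2,\tau_k]}/\varphi(\tau_k)$ are $k$-atoms, and
$$\tfrac12|\lambda_j|\le a_j\Big(\sum_k\lambda_kh_k\Big)\le\sum_k2^{1-|j-k|}|\lambda_k|. \tag{9}$$

Concavity has not yet been used. For the rest of this section, assume that $\varphi$ is concave.

**Lemma 6.** *Let $\mathcal F$ be an exact interpolation functor and put $G=\mathcal F(\ell_\infty,\ell_1)$. Then $\mathcal F(M,\Lambda)=\{f:a(f)\in G\}$, with norm equivalent to $\|a(f)\|_G$.*

*Proof.* Let $g$ be a $k$-atom and put $H=1/\varphi(\tau_{k+1})$. By Jensen's inequality,
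$$\|g\|_\Lambda=\int_0^H\varphi(\operatorname{meas}\{|g|>s\})\,ds\le H\varphi(\|g\|_1/H).$$
If $\varphi(\tau_k)=2\varphi(\tau_{k+1})$, use $\|g\|_1/H\le\tau_k$. Otherwise, use $\|g\|_1/H\le2\tau_{k+1}$. In both cases $\|g\|_\Lambda\le2$. Together with (6) and (8), this shows that for any $k$-atoms $g_k$, the map $\lambda\mapsto\sum\lambda_kg_k$ is bounded from $(\ell_\infty,\ell_1)$ to $(M,\Lambda)$ by an absolute constant.

By Calderón's theorem, $f$ and $f^*$ are images of one another under operators that are contractive on $L_1$ and $L_\infty$, and hence on $M$ and $\Lambda$. So we may assume $f=f^*$.

Define $(Ag)_k=\psi(\tau_k)^{-1}\int_0^{\tau_k}g$. By (6), $A:M\to\ell_\infty$ is bounded. Integrating (7) over the level sets of $g^*$ shows that $A:\Lambda\to\ell_1$ is bounded. Also $Af=a(f)$.

In the other direction,
$$f\chi_{(\tau_{k+1},\tau_k]}=(a_k(f)+a_{k+1}(f))\,g_k$$
for some $k$-atom $g_k$. Indeed, the left side has integral at most $a_k(f)\psi(\tau_k)$ and supremum at most $a_{k+1}(f)/\varphi(\tau_{k+1})$. The operator $B\lambda=\sum_k(\lambda_k+\lambda_{k+1})g_k$ is bounded between the couples uniformly in $f$, and $Ba(f)=f$. Interpolating $A$ and $B$ proves the lemma. ∎

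For $1\le p<\infty$, let $L_{\varphi,p}=\{f:a(f)\in\ell_p\}$. By Lemma 6 it is an interpolation space for $(M,\Lambda)$. By Lemma 5, applied with $S=a$, it is $p$-DH.

Now let $X$ be any $p$-DH interpolation space for this couple. By the Aronszajn–Gagliardo theorem [BL, Theorem 2.5.1], $X=\mathcal F(M,\Lambda)$ for some exact functor. The space $G=\mathcal F(\ell_\infty,\ell_1)$ is solid and permutation invariant. Interpolation of $\lambda\mapsto\sum\lambda_kh_k$, together with Lemma 6 and the left side of (9), gives
$$\Big\|\sum\lambda_kh_k\Big\|_{\mathcal F(M,\Lambda)}\asymp\|\lambda\|_G. \tag{10}$$
Hence a subsequence of the unit vectors of $G$ is equivalent to the basis of $\ell_p$. By permutation invariance, $\|\lambda\|_G\asymp\|\lambda\|_p$ for all finitely supported $\lambda$. Completeness gives $\ell_p\subset G$, and truncation gives $G\subset\ell_p$. Therefore $X=L_{\varphi,p}$.

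Since $(\ell_\infty,\ell_1)_{\theta,r}=\ell_{1/\theta,r}$, Lemma 6 gives $(M,\Lambda)_{1/p,p}=L_{\varphi,p}$ for $1<p<\infty$. The space $[M,\Lambda]_{1/p}$ is $p$-DH by [A1], so it is the same space.

Finally, suppose $r\ne1/\theta$. In $\ell_{1/\theta,r}$, a sum of $n$ distinct unit vectors has norm of order $n^\theta$. As is well known, this space also contains a disjoint sequence equivalent to the basis of $\ell_r$ (of $c_0$ if $r=\infty$). So it is not DH. Since (10) holds for every exact functor, $(M,\Lambda)_{\theta,r}$ is not DH either. ∎

## 5. Proof of Theorem 3

Fix $1<p<\infty$ and let $q=p/(p-1)$. We construct a lattice with a disjoint sequence whose lower $\ell_p$-estimate can be obtained only from functionals that depend on the coefficients. The definition borrows the interval sums of Baernstein's space [Ba] and a tree coding in the spirit of Maurey and Rosenthal [MR].

### 5.1. The lattice

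Let $r_1,r_2,\dots$ be the Rademacher functions, and let $V_n$ be the finite-dimensional space of all functions of $r_1,\dots,r_n$. Let $V$ be the vector lattice of finitely supported sequences $f=(f(n))_{n\ge1}$ with $f(n)\in V_n$. Put
$$\langle f,x\rangle=\sum_n\int f(n)x(n),\qquad \|f\|_q^q=\sum_n\|f(n)\|_q^q .$$
The *levels* of $f$ are the $n$ with $f(n)\ne0$. A sequence in $V$ is *successive* if the levels of each term precede those of the next. We write $If$ for the restriction of $f$ to a set $I$ of levels. For $h\in V_n$, we write $h^{[n]}$ for the element equal to $h$ at level $n$ and zero elsewhere.

Partition $\mathbb N$ into infinite sets $T_1,T_2,\dots$ with $\min T_m\ge m$. Identify $T_m$ with the set of nonempty sequences of positive integers of length at most $m$, listing each sequence after its proper initial segments. Write $l\sqsubset l'$ if $l,l'$ lie in the same $T_m$ and $l$ is a proper initial segment of $l'$. Then:

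- $l\sqsubset l'$ implies $l<l'$;
- chains in $T_m$ have at most $m$ elements, and each element has fewer than $m$ predecessors;
- each element of $T_m$ of length less than $m$ has infinitely many immediate successors.

Put $k_l=4^{l^2}$. A *pattern* is an element
$$y=\sum_{i=1}^d k_{l_i}^{-1/p}\sum_{n\in F_i}\big(\chi_{\{r_{l_i}=1\}}\big)^{[n]},$$
where $l_1\sqsubset\cdots\sqsubset l_d$ and the sets $F_i\subset\mathbb N$ satisfy
$$1\le|F_i|\le k_{l_i},\qquad l_i\le\min F_i,\qquad \max F_i<l_{i+1}\ \ (i<d).$$
We call $l_i$ the *label* of the $i$-th term. A nonzero restriction of a pattern to a set of levels is again a pattern.

For $f\in V$ define
$$\nu(f)=\sup_{y\text{ a pattern}}\langle|f|,y\rangle,\qquad \|f\|_*=\Big(\|f\|_q^q+\sup\sum_i\nu(I_if)^q\Big)^{1/q},$$
where the last supremum runs over finite families of disjoint intervals $I_i\subset\mathbb N$. To estimate this norm, put
$$\pi_l(f)=k_l^{-1/p}\sup\Big\{\sum_{n\in F}\int_{\{r_l=1\}}|f(n)|:\ F\subset[l,\infty),\ |F|\le k_l\Big\}.$$
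Hölder's inequality gives $\pi_l(f)\le\|f\|_q$. Also $\pi_l(f)=0$ when $l$ exceeds all levels of $f$.

Consider a pattern $y$ supported in an interval $I$. Its first term contributes at most $\|If\|_q$ to $\langle|f|,y\rangle$. Every other term has its label in $I$. Hence $\nu(If)\le\|If\|_q+\sum_{l\in I}\pi_l(f)$, and so
$$\|f\|_*\le2\|f\|_q+\sum_l\pi_l(f)<\infty. \tag{11}$$

Let $E$ be the completion of $V$ under the lattice norm
$$\|x\|=\sup\{\langle f,x\rangle:f\in V,\ \|f\|_*\le1\}.$$
Its normalized atoms, listed level by level, form a 1-unconditional basis. By finite-dimensional duality, $\|\cdot\|_*$ is the norm of $E^*$ restricted to $V$.

For successive $f_j$, the definition gives $\|\sum f_j\|_*^q\ge\sum\|f_j\|_*^q$. By duality,
$$\Big\|\sum x_j\Big\|^p\le\sum\|x_j\|^p\quad\text{for successive }x_j. \tag{12}$$
We always have $\|f\|_*\ge\|f\|_q$, and $\|f\|_*\le2\|f\|_q$ if $f$ has only one level. Therefore
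$$\|h^{[n]}\|\le\|h\|_p,\qquad \|x(n)\|_p\le2\|x\|. \tag{13}$$

### 5.2. Two estimates

Put $s_0=0$ and $s_l=\sqrt{k_lk_{l+1}}$ for $l\ge1$. Let
$$\theta_l=(s_{l-1}/k_l)^{1/p}+(k_l/s_l)^{1/q},\qquad\Theta=\sum_l\theta_l<\infty .$$
If $\beta_1\ge\beta_2\ge\cdots\ge0$, $\|\beta\|_q\le1$ and $|F|\le k_l$, then
$$k_l^{-1/p}\sum_{i\in F\setminus(s_{l-1},s_l]}\beta_i\le\theta_l. \tag{14}$$
To see this, use Hölder's inequality for $i\le s_{l-1}$, and the bound $\beta_i\le s_l^{-1/q}$ for $i>s_l$.

Let $\|f\|_q\le1$, and let $\beta$ be the decreasing rearrangement of $(\|f(n)\|_1)_n$. By (14) and Hölder's inequality, $\pi_l(f)\le\theta_l+\|\beta\chi_{(s_{l-1},s_l]}\|_q$. By homogeneity, every $f\in V$ satisfies
$$\|(\pi_l(f))_l\|_q\le(1+\Theta)\|f\|_q. \tag{15}$$

**Lemma 7.** *Let $(f_j)$ be a successive sequence of nonzero elements with $\|f_j\|_*\le1$ and $\max_n\|f_j(n)\|_1\to0$. Then some subsequence satisfies $\|\sum b_jf_j\|_*\le C\|b\|_q$ for all finitely supported $b$.*

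*Proof.* For each $l$ we have $\pi_l(f_j)\to0$. Pass to a subsequence such that
$$\sum_{l\notin B_j}\pi_l(f_j)\le2^{-j},$$
where $B_j=(n_{j-1},n_j]$, $n_j$ is the last level of $f_j$, and $n_0=0$. Put
$$Q_{j,m}=\{l\in B_j\cap T_m:\pi_l(f_j)>1/m\}.$$
By (15), $|Q_{j,m}|\le((1+\Theta)m)^q$.

Call $i<j$ *$m$-linked* if $l\sqsubset l'$ for some $l\in Q_{i,m}$ and $l'\in Q_{j,m}$. Each $j$ is $m$-linked to at most $m((1+\Theta)m)^q$ earlier indices. So no infinite set is pairwise $m$-linked. By Ramsey's theorem, every infinite set has an infinite subset with no $m$-linked pair. We can therefore choose $j_1<j_2<\cdots$ recursively so that $\{j_t:t>s\}$ has no $m$-linked pair whenever $m\le n_{j_s}$.

Let $y$ be a pattern whose labels form a chain $\Gamma\subset T_m$. Let $s$ be least with $m\le n_{j_s}$. For $t<s$, the set $Q_{j_t,m}$ is empty because $\min T_m\ge m$. The chain $\Gamma$ meets $Q_{j_t,m}$ for at most one $t>s$.

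Thus $\Gamma$ meets $Q_{j_t,m}$ for at most two values of $t$. Each of these contributes at most $1$ to $\sum_t\langle|f_{j_t}|,y\rangle$. The remaining values contribute at most
$$\sum_t\big(2^{-j_t}+|\Gamma\cap B_{j_t}|/m\big)\le2.$$
After relabelling the subsequence, we obtain $\nu(\sum b_jf_j)\le4\max|b_j|$.

Let $f=\sum b_jf_j$, and let $(I_i)$ be disjoint intervals. Those intervals that meet the levels of just one $f_j$ contribute at most $\|b\|_q^q$ in total to $\sum_i\nu(I_if)^q$. An interval meeting several contributes at most
$$4^q\max\{|b_j|^q:I_if_j\ne0\}.$$
Such an interval contains the first or last level of every $f_j$ that it meets. So each $j$ occurs for at most two such intervals. Hence $\|f\|_*^q\le(2+2\cdot4^q)\|b\|_q^q$. ∎

### 5.3. The lattice $E$ is $p$-DH

Let $(x_j)$ be normalized and disjoint. Each level has finitely many atoms. After taking moduli, passing to a subsequence and making a small perturbation, we may assume that the $x_j$ are positive, normalized, successive elements of $V$. By (12), only a lower $\ell_p$-estimate is needed. After passing to a further subsequence, one of the following cases holds.

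**Case 1: $\eta_j=\max_n\|x_j(n)\|_1\to0$.**

Choose $g_j\ge0$, supported in the support of $x_j$, with $\|g_j\|_*=1=\langle g_j,x_j\rangle$. Choose $H_j\to\infty$ with $H_j^{q+1}\eta_j\to0$.

At most $H_j^q$ levels satisfy $\|g_j(n)\|_1>1/H_j$. On those levels replace $g_j(n)$ by $g_j(n)\chi_{\{g_j(n)>H_j\}}$, and call the result $f_j$. Then $\|f_j\|_*\le1$ and
$$\max_n\|f_j(n)\|_1\le\max(H_j^{-1},H_j^{1-q})\to0,\qquad \langle f_j,x_j\rangle\ge1-H_j^{q+1}\eta_j\to1 .$$
Also $\langle f_i,x_j\rangle=0$ for $i\ne j$. Lemma 7 and duality give a lower $\ell_p$-estimate for a subsequence of $(x_j)$.

**Case 2: there are $\delta>0$ and levels $n_j$ such that $z_j=x_j(n_j)$ satisfies $\int z_j\ge\delta$.**

By (13), we may assume that $z_j\to z$ weakly in $L_p$. Choose $l_0$ with $|\int zr_l|<\delta/2$ for all $l>l_0$.

Call $l$ *bad for $j$* if $|\int z_jr_l|>\delta/2$. Each $l>l_0$ is bad for only finitely many $j$, and only $l\le n_j$ can be bad for $j$. Passing to a subsequence, we may assume that each $l>l_0$ is bad for at most one $j$.

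Let $b\ge0$ be finitely supported with $\|b\|_q=1$. List its support in order of nonincreasing $b_j$. Put $l(j)=l$ if the position of $j$ in this list belongs to $(s_{l-1},s_l]$. Define
$$v_j=\begin{cases}\chi_{\{r_{l(j)}=-1\}}&\text{if }l(j)\le n_j\text{ and }l(j)\text{ is not bad for }j,\\ 1&\text{otherwise.}\end{cases}$$
Then $v_j\in V_{n_j}$ and $\int z_jv_j\ge\delta/4$. Put $f=\sum b_jv_j^{[n_j]}$, so that $\|f\|_q\le1$.

Fix $l>l_0$. By (14), the indices with $l(j)\ne l$ contribute at most $\theta_l$ to $\pi_l(f)$. An index with $l(j)=l$ contributes nothing unless $l$ is bad for it, because otherwise either $n_j<l$ or $v_j$ vanishes on $\{r_l=1\}$. Hence
$$\pi_l(f)\le\theta_l+k_l^{-1/p}.$$
By (11),
$$\|f\|_*\le C_0:=2+l_0+\Theta+\sum_lk_l^{-1/p},$$
and $C_0$ does not depend on $b$. Therefore
$$C_0\Big\|\sum\lambda_jx_j\Big\|\ge\Big\langle f,\sum|\lambda_j|x_j\Big\rangle\ge\frac\delta4\sum|\lambda_j|b_j .$$
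Taking the supremum over $b$ gives the lower $\ell_p$-estimate.

Thus $E$ is $p$-DH. By Lozanovskii's criterion it is reflexive.

### 5.4. The lattice $E$ is not DC

Let $x_n=1^{[n]}$. These vectors are disjoint, and $\frac12\le\|x_n\|\le1$ by (13).

Suppose that some subsequence has complemented span. By unconditionality, so does every further subsequence. By §5.3, there are then an infinite set $A$ and a bounded operator $T:E\to\ell_p(A)$ that maps $x_n$ to the $n$-th unit vector for each $n\in A$.

For $n\in A$, define $g_n\in V_n$ by $\int g_nh=(Th^{[n]})_n$ for $h\in V_n$. Then $\int g_n=1$. Let $U_\epsilon$ multiply the $n$-th level, or the $n$-th coordinate, by a sign $\epsilon_n$. Averaging $U_\epsilon TU_\epsilon x$ over independent signs gives
$$\Big\|\Big(\int g_n\,x(n)\Big)_{n\in A}\Big\|_p\le\|T\|\|x\|\qquad(x\in V).$$
By duality and the lattice property, every finitely supported $b$ satisfies
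$$\Big\|\sum_{n\in A}b_n|g_n|^{[n]}\Big\|_*\le\|T\|\|b\|_q. \tag{16}$$

In particular, $(g_n)$ is bounded in $L_q$. Shrinking $A$, assume that $|g_n|\to g$ weakly in $L_q$. Since $\int g\ge1$ and $\int gr_l\to0$, there is $m_0$ such that
$$\int_{\{r_l=1\}}g>\tfrac13\qquad(l\ge m_0).$$

Fix $m\ge m_0$ and choose $l_1\in T_m$ of length one. Given $l_i$, choose $F_i\subset A\cap[l_i,\infty)$ with $|F_i|=k_{l_i}$ and
$$\int_{\{r_{l_i}=1\}}|g_n|>\tfrac13\qquad(n\in F_i).$$
This is possible because $l_i\ge m\ge m_0$. If $i<m$, choose an immediate successor $l_{i+1}$ of $l_i$ with $l_{i+1}>\max F_i$.

These choices define a pattern $y$ with $m$ terms. Put $b=\sum_{i\le m}k_{l_i}^{-1/q}\chi_{F_i}$, so that $\|b\|_q=m^{1/q}$. By (16),
$$\frac m3\le\Big\langle\sum_nb_n|g_n|^{[n]},\,y\Big\rangle\le\|T\|\,m^{1/q}.$$
This is false for large $m$. Hence no subsequence of $(x_n)$ has complemented span. ∎

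## 6. Proof of Corollary 4

For (ii) and (iii), apply Theorem 1 with $Y=M$. For (ii), take $E$ to be Tsirelson's space, which is reflexive, is DH [FTT], and contains no $\ell_p$ or $c_0$. For (iii), take the lattice of Theorem 3.

For (i), let $E=\ell_p$, or $E=c_0$ if $p=\infty$. Use the notation of Section 4. For $1\le r<\infty$, define $Y_r$ by the norm
$$\|f\|_{Y_r}=\max\{\|f\|_M,\ \tfrac14\|a(f)\|_r\}.$$
This space has the Fatou property. By (7), its fundamental function is $\varphi$.

The functions $z_n=\sum_{k=n+1}^{2n}h_k$ belong to $\mathcal C(\tau_{2n}/2,\tau_n)$. By (6) and (9), $\|z_n\|_{Y_r}\asymp n^{1/r}$. Put $\omega(1)=1$ and $\omega(t)=\tau_{2n}/2$ for $\tau_n\le t<\tau_{n-1}$, $n\ge1$. Let $X_r$ be the space given by Theorem 1 for $Y_r$, $E$ and $\omega$.

Each $X_r$ has fundamental function $\varphi$ and has the subsequence property asserted in (i). By Theorem 1(a), $\|z_n\|_{X_r}\asymp n^{1/r}$. So the $X_r$ are pairwise distinct as function spaces. Discard the one equal to $L_2$, if there is one.

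We now use the following case of Kalton's theorem [K, Theorem 7.4], which was applied to DH spaces in [A3, §4].

> Let $X,Z$ be separable r.i. spaces on $[0,1]$, with $X$ isomorphic to a complemented subspace of $Z$. Then $X=L_2$ or $X=Z$, up to equivalence of norms, or the Haar system of $X$ is equivalent to a disjoint sequence in $Z$.

Suppose that $X_r$ and $X_s$ are isomorphic, with $r\ne s$. Then there is an isomorphic embedding $T:X_r\to X_s$ that maps the Haar functions to disjoint functions. In particular, the Haar basis of $X_r$ is unconditional. So $X_r$ has nontrivial Boyd indices [LT, Theorem 2.c.6], and the Rademacher functions in $X_r$ are equivalent to the basis of $\ell_2$. Their images under $T$ are disjoint. This is a contradiction unless $p=2$.

Let $p=2$, and let $\Delta_1,\dots,\Delta_{2^N}$ be the dyadic intervals of length $2^{-N}$. The functions $T(\chi_{\Delta_i}r_n)$, for $i\le2^N$ and $n>N$, are pairwise disjoint and have norms comparable to $\varphi(2^{-N})$. Apply the gliding hump in the proof of Lemma 5 to these $2^N$ sequences in turn. It gives $n_1<\dots<n_{2^N}$ such that
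$$\Big\|\sum_i\lambda_i\chi_{\Delta_i}\Big\|_{X_r}=\Big\|\sum_i\lambda_i\chi_{\Delta_i}r_{n_i}\Big\|_{X_r}\asymp\varphi(2^{-N})\|\lambda\|_2 ,$$
with constants independent of $N$ and $\lambda$. Taking all $\lambda_i=1$ gives $\varphi(2^{-N})\asymp2^{-N/2}$. Thus the norms of $X_r$ and $L_2$ are equivalent on dyadic step functions. By density $X_r=L_2$, which was excluded. ∎
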